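\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\LARGE\bf
Absolutely trianalytic tori in generalized Kummer varieties:
a proof by linear algebra\\[4mm]}
Claude. Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.08\linewidth}
\begin{minipage}[t]{0.83\linewidth}
{\bf Abstract}\\
We deduce Kurnosov's theorem, that generalized Kummer varieties have no
absolutely trianalytic tori, from the Fujiki formula and the positivity of
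a Gram matrix.
\end{minipage}
}

\tableofcontents

\section{Introduction}

A \textit{hyperk\"ahler structure} on a manifold consists of complex
structures $I,J,K$ with $IJ=-JI=K$ and a metric which is K\"ahler for each
of them. We write $\omega_I,\omega_J,\omega_K$ for the K\"ahler forms.
Subvarieties are assumed to be closed and irreducible, and tori to be compact.

\begin{definition}
A compact hyperk\"ahler manifold $(M,I)$ is \textit{simple} if it is simply
connected and $H^{2,0}(M)$ is spanned by a holomorphic symplectic form $\Omega$.
\end{definition}

\begin{definition}
A subvariety $Z\subset(M,I)$ is \textit{trianalytic} if it is also complex
analytic for $J$ and $K$. It is \textit{absolutely trianalytic} if this holds
for every hyperk\"ahler structure whose first complex structure is $I$.
\end{definition}

All subvarieties of a very general deformation of $M$ are absolutely
trianalytic. For the Hilbert schemes of a $K3$ surface, Verbitsky \cite{V2}
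showed that there are none apart from points and the whole manifold.
Generalized Kummer varieties do have other examples. Kaledin and Verbitsky
\cite{KV} described such examples and related trianalytic subvarieties to
quotients of tori by Weyl groups. Soldatenkov and Verbitsky \cite{SV} attached
a Clifford module to every absolutely trianalytic torus. The resulting lower
bound on the dimension excludes tori from both O'Grady manifolds, but it is
too weak for the Kummer series, where $b_2=7$ and the dimension is unbounded.

The Kummer case was settled by Kurnosov \cite{Ku}. He deforms the underlying
two-dimensional torus $T$ to a general one, so that all subvarieties of its
powers are flat. Using Kaledin's stratification of symplectic singularities,
he shows that the Hilbert--Chow map is generically finite on the given torus
$Z$. He then constructs an isogeny between $Z$ and a subtorus of a power of
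$T$, concludes that the class of the exceptional divisor vanishes on $Z$, and
reaches a contradiction by comparing volumes.

Our proof works directly with any $T$. It involves no deformation,
stratification or isogeny, and no structure theory of trianalytic
subvarieties. The $(1,1)$-classes of the Kummer variety restrict to matrices
on the torus, and these satisfy Clifford relations; this idea is taken from
\cite{SV}. The new point is that the four matrices coming from $H^{1,1}(T)$
are the blocks of a Gram matrix, which the Clifford relations do not allow.

Section \ref{prelim} lists the classical facts that we use. In Section
\ref{subvar} we prove the Clifford relations. In Section \ref{tori} we
construct the Gram matrix and obtain Kurnosov's theorem in the following form.

\begin{theorem}\label{main}
Let $T$ be a two-dimensional complex torus, $n\geq1$, and $Z$ an absolutely
trianalytic subvariety of positive dimension in the generalized Kummer variety
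$K_n(T)$. Then no complex torus of dimension $\dim Z$ maps holomorphically
onto $Z$. In particular, neither $Z$ nor its normalization is a torus.
\end{theorem}

\section{Preliminaries}\label{prelim}

Let $(M,I)$ be a simple hyperk\"ahler manifold of complex dimension $2n$, with
a fixed holomorphic symplectic form $\Omega$.

\begin{theorem}[\cite{Y}, \cite{Bea}]\label{yau}
For every K\"ahler class $\omega$ on $(M,I)$ there is a hyperk\"ahler
structure with $[\omega_I]=\omega$ and
$\omega_J+\sqrt{-1}\,\omega_K=\lambda\Omega$ for some $\lambda>0$.
\end{theorem}

\begin{theorem}[\cite{Bea}, \cite{F}]\label{fujiki}
There are a real quadratic form $q$ on $H^2(M)$, positive on K\"ahler classes
and on $[\Re\Omega]$, and a constant $c_M>0$ such that
$\int_M\alpha^{2n}=c_M\,q(\alpha)^n$ for all $\alpha\in H^2(M)$.
\end{theorem}

This is the Beauville--Bogomolov--Fujiki form. The associated $\C$-bilinear
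form is also denoted by $q$.

The \textit{generalized Kummer variety} $K_n(T)$ is the fiber over $0$ of the
summation map from the Hilbert scheme $T^{[n+1]}$ to $T$. It is a simple
hyperk\"ahler manifold of dimension $2n$ \cite{Bea}. Let
\[
K_n(T)\xrightarrow{\ \pi\ }T^{(n+1)}\xleftarrow{\ \tau\ }T^{n+1}
\]
be the Hilbert--Chow map and the quotient by the symmetric group, and let
$E\subset K_n(T)$ be the divisor of non-reduced subschemes. For
$\beta\in H^2(T,\C)$, the symmetric class $\sum_j\mathrm{pr}_j^*\beta$ equals
$\tau^*\beta'$ for a unique class $\beta'$ on $T^{(n+1)}$. Put
$\mu(\beta)=\pi^*\beta'$. The map $\mu$ is a morphism of Hodge structures
and, after rescaling $q$ by a positive constant,
\begin{equation}\label{bbf}
q\bigl(\mu(\beta)+y[E]\bigr)=\int_T\beta^2-8(n+1)y^2 .
\end{equation}
See \cite{Bea} and \cite[Section 2.2]{O}. The formula is stated in \cite{O}
for abelian surfaces and $n\geq2$, and it does not depend on the complex
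structure of $T$. For $n=1$ it gives half the intersection form of the Kummer
surface.

Choose linear coordinates $z_1,z_2$ on the universal cover of $T$, and define
$(1,1)$-classes on $K_n(T)$ by
\[
e_{ab}=\mu\bigl[\sqrt{-1}\,dz_a\wedge d\bar z_b\bigr]\quad(a,b=1,2),
\qquad \delta=\frac{[E]}{\sqrt{8(n+1)}}.
\]
Note that $\overline{e_{ab}}=e_{ba}$. With a suitable scaling of the
coordinates, \eqref{bbf} becomes
\begin{equation}\label{q}
q\Bigl(\sum x_{ab}e_{ab}+y\delta\Bigr)=x_{11}x_{22}-x_{12}x_{21}-y^2 .
\end{equation}

\section{Subvarieties in hyperk\"ahler manifolds}\label{subvar}

Throughout this section $M$ is simple and $Z\subset M$ is absolutely
trianalytic of positive dimension. Both propositions are variants of results
in \cite[Sections 1.3 and 2]{SV}. We need them only for $(1,1)$-classes, where
they have short direct proofs.

\subsection{Volumes of absolutely trianalytic subvarieties}

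The comparison of $\omega_I$ with $\omega_J$ used here goes back to \cite{V1}.

\begin{proposition}\label{volume}
The complex dimension of $Z$ is an even number $2k$, and there is $c_Z>0$ such
that $\int_Z\alpha^{2k}=c_Z\,q(\alpha)^k$ for all $\alpha\in H^{1,1}(M)$.
\end{proposition}

\begin{proof}
Take a K\"ahler class $\omega$ and the hyperk\"ahler structure of Theorem
\ref{yau}. On a dense open subset of $Z$ the tangent spaces are quaternionic,
so $\dim Z$ is even. On a quaternionic Hermitian space the top powers of
$\omega_I$ and $\omega_J$ coincide. Since $\omega_J=\lambda\Re\Omega$, we get
\[
\int_M\omega^{2n}=\lambda^{2n}\int_M(\Re\Omega)^{2n},\qquad
\int_Z\omega^{2k}=\lambda^{2k}\int_Z(\Re\Omega)^{2k}.
\]
By Theorem \ref{fujiki}, the first equality gives
$\lambda^2=q(\omega)/q(\Re\Omega)$. The second then reads
$\int_Z\omega^{2k}=c_Z\,q(\omega)^k$, where $c_Z$ is independent of $\omega$.
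It is positive because the left side is. This polynomial identity holds on
the K\"ahler cone, which is open in $H^{1,1}(M,\R)$, and therefore on all of
$H^{1,1}(M)$.
\end{proof}

\subsection{Clifford relations on a torus}

Let $f\colon A\to M$ be a holomorphic map from a complex torus with linear
coordinates $w_1,\dots,w_m$. Every cohomology class on $A$ contains a unique
form with constant coefficients. So for $\alpha\in H^{1,1}(M)$ we can define
an $m\times m$ matrix $H(\alpha)$ by
\[
f^*\alpha=\Bigl[\sqrt{-1}\sum_{r,s}H(\alpha)_{rs}\,dw_r\wedge d\bar w_s\Bigr].
\]
The map $H$ is $\C$-linear, and $H(\bar\alpha)$ is the conjugate transpose
$H(\alpha)^*$.

\begin{proposition}\label{clifford}
Suppose that $f(A)=Z$ and $\dim A=\dim Z$. Let $h$ be a real $(1,1)$-class
such that $q(h)=1$ and $H(h)$ is positive semidefinite. Then, in suitable
linear coordinates on $A$, we have $H(h)=\Id$ and
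\[
H(\alpha)H(\beta)+H(\beta)H(\alpha)=-2q(\alpha,\beta)\,\Id
\]
for all $\alpha,\beta\in H^{1,1}(M)$ which are $q$-orthogonal to $h$.
\end{proposition}

\begin{proof}
Up to a positive constant, $\det H(\alpha)$ equals
$\int_A(f^*\alpha)^{2k}=\deg f\cdot\int_Z\alpha^{2k}$. By Proposition
\ref{volume}, $\det H(\alpha)=c\,q(\alpha)^k$ with $c>0$. In particular $H(h)$
is invertible, hence positive definite. Choose coordinates in which
$H(h)=\Id$; then $c=1$. For real $\alpha$ orthogonal to $h$,
\[
\det\bigl(t\,\Id-H(\alpha)\bigr)=q(th-\alpha)^k=\bigl(t^2+q(\alpha)\bigr)^k .
\]
The Hermitian matrix $H(\alpha)$ is diagonalizable, so
$H(\alpha)^2=-q(\alpha)\,\Id$. It remains to polarize this identity and extend
it $\C$-bilinearly.
\end{proof}

\section{Tori in generalized Kummer varieties}\label{tori}

\subsection{A Gram matrix}

Let $f\colon A\to K_n(T)$ be an arbitrary holomorphic map from a complex torus
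of dimension $m>0$. In any linear coordinates on $A$, put
\[
P=H(e_{11}),\qquad Q=H(e_{22}),\qquad C=H(e_{12}),
\]
so that $C^*=H(e_{21})$.

\begin{proposition}\label{gram}
The Hermitian matrix $G=\begin{pmatrix}P&C\\ C^*&Q\end{pmatrix}$ is positive
semidefinite. In particular, $P$ and $Q$ are positive semidefinite, and
$\ker Q\subset\ker C$.
\end{proposition}

\begin{proof}
As in \cite{Ku}, we lift $f$ to $T^{n+1}$ by a fibered product. The analytic
set $\{(x,t)\in A\times T^{n+1}:\pi f(x)=\tau(t)\}$ projects onto $A$ with
finite fibers. Let $Y$ be an irreducible component which projects onto $A$.
Then $\dim Y=m$, and the projections give a commutative diagram
\[
\begin{CD}
Y @>{(g_0,\dots,g_n)}>> T^{n+1}\\
@V{p}VV @VV{\tau}V\\
A @>{\pi f}>> T^{(n+1)}.
\end{CD}
\]
By the definition of $\mu$, we have in $H^2(Y,\C)$
\begin{equation}\label{lift}
\sum_{r,s}H(e_{ab})_{rs}\,p^*[dw_r\wedge d\bar w_s]
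=\sum_j g_j^*[dz_a\wedge d\bar z_b].
\end{equation}
All forms below are constant forms on $A\times T^{n+1}$. Their integrals over
the possibly singular variety $Y$ are taken over its smooth part, and compute
the pairing with its fundamental class \cite[Chapter 0]{GH}.

Let $\Theta=dw_1\wedge\dots\wedge dw_m$, and let $\xi_r$ be its contraction
with $\partial/\partial w_r$. Thus $dw_s\wedge\xi_r$ is $\Theta$ for $s=r$ and
zero otherwise. On constant $(m,0)$-forms put
\[
\langle\varphi,\psi\rangle=
\frac{\int_Y\varphi\wedge\bar\psi}{\int_Yp^*(\Theta\wedge\bar\Theta)} .
\]
This is a positive semidefinite Hermitian product, because
$(\sqrt{-1})^{m^2}\int_Y\varphi\wedge\bar\varphi$ is non-negative for every
$\varphi$ and positive for $\varphi=p^*\Theta$.

Multiply \eqref{lift} by $p^*(\xi_r\wedge\bar\xi_s)$ and integrate over $Y$.
Reordering the factors gives the same sign $(-1)^{m-1}$ on both sides, so
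\[
H(e_{ab})_{rs}=\sum_j
\bigl\langle g_j^*dz_a\wedge p^*\xi_r,\ g_j^*dz_b\wedge p^*\xi_s\bigr\rangle .
\]
Hence $G$, with rows indexed by $(a,r)$ and columns by $(b,s)$, is a sum of
Gram matrices, and is positive semidefinite.

Finally, let $Qv=0$ and $u=(0,v)$. Then $u^*Gu=0$. Since $G$ is semidefinite,
$Gu=0$, which gives $Cv=0$.
\end{proof}

\subsection{Non-existence of absolutely trianalytic tori}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ maps a torus $A$ of dimension $\dim Z$ holomorphically onto
$Z$. The class $h=e_{11}+e_{22}$ has $q(h)=1$ by \eqref{q}, and $H(h)=P+Q$ is
positive semidefinite by Proposition \ref{gram}. Choose coordinates as in
Proposition \ref{clifford}, so that $P+Q=\Id$. Put $S=P-Q$ and $D=H(\delta)$.
The classes $e_{11}-e_{22}$, $e_{12}$, $e_{21}$, $\delta$ are orthogonal to
$h$, so Proposition \ref{clifford} and \eqref{q} give
\begin{equation}\label{relations}
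S^2=D^2=CC^*+C^*C=\Id,\qquad DS=-SD,\qquad DC=-CD .
\end{equation}

Since $P=\frac12(\Id+S)$ and $Q=\frac12(\Id-S)$, we have $QP=0$. The inclusion
$\ker Q\subset\ker C$ therefore gives $CP=0$. Conjugation by $D$ sends $P$ to
$Q$ and $C$ to $-C$, so $CQ=0$ as well. Thus $C=C(P+Q)=0$, which contradicts
$CC^*+C^*C=\Id$.
\end{proof}

The consequence for generic deformations stated in \cite{Ku} follows from the
standard facts below, none of which was used above. Let $M$ be a simple
hyperk\"ahler manifold.

\begin{itemize}
\item[(i)] If $M$ is \textit{very general}, that is, lies outside a certain
countable union of subvarieties of positive codimension in the Teichm\"uller
space, then all its subvarieties are absolutely trianalytic
\cite[Section 1.1]{SV}.
\item[(ii)] If $M'$ is a hyperk\"ahler deformation of $M$, then some
diffeomorphism $\nu\colon M\to M'$ carries each absolutely trianalytic
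subvariety to an absolutely trianalytic subvariety \cite[Section 1.1]{SV}.
\item[(iii)] The normalization of a trianalytic subvariety is smooth, and its
map to $M$ is an immersion (\cite{V3}; see also \cite[Section 1.1]{SV}).
\end{itemize}

\begin{corollary}
Let $M$ be a very general deformation of $K_n(T)$. Then no subvariety of $M$
of positive dimension has a complex torus as its normalization.
\end{corollary}

\begin{proof}
Let $f\colon A\to Z\subset M$ be such a normalization, and take
$\nu\colon M\to K_n(T)$ as in (ii). By (i)--(iii), $\nu f$ is a smooth
immersion onto an absolutely trianalytic subvariety of the same dimension.
Fix a hyperk\"ahler structure on $K_n(T)$. The image of the differential of
$\nu f$ is quaternionic over the smooth points of $\nu(Z)$, and so everywhere
by continuity. Hence $A$ acquires a hyperk\"ahler structure for which $\nu f$
is holomorphic. Its metric is Ricci-flat and $b_1(A)=\dim_\R A$, so by
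Bochner's theorem it is a flat torus \cite{Bes}. The new complex structure is
parallel, so $A$ is again a complex torus. This contradicts Theorem \ref{main}.
\end{proof}

\begin{remark}
The relations \eqref{relations} alone are consistent: they describe four
anticommuting Hermitian involutions, such as the $4\times4$ Dirac matrices.
The obstruction comes from Proposition \ref{gram}. In the language of
\cite{C}, $G$ is the Choi matrix of the map
$f^*\mu\colon H^{1,1}(T)\to H^{1,1}(A)$, and the proposition says that this
map is completely positive.
\end{remark}

{\small
\begin{thebibliography}{Bea}

\bibitem[Bea]{Bea} A. Beauville, \textit{Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Bes]{Bes} A. Besse, \textit{Einstein manifolds}, Springer, 1987.

\bibitem[C]{C} M.-D. Choi, \textit{Completely positive linear maps on complex
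matrices}, Linear Algebra Appl. 10 (1975), 285--290.

\bibitem[F]{F} A. Fujiki, \textit{On the de Rham cohomology group of a compact
K\"ahler symplectic manifold}, Adv. Stud. Pure Math. 10 (1987), 105--165.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \textit{Principles of algebraic
geometry}, Wiley, 1978.

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, \textit{Partial resolutions of
Hilbert type, Dynkin diagrams, and generalized Kummer varieties},
arXiv:math/9812078.

\bibitem[Ku]{Ku} N. Kurnosov, \textit{Absolutely trianalytic tori in the
generalized Kummer variety}, Adv. Math. 298 (2016); arXiv:1504.08010.

\bibitem[O]{O} K. G. O'Grady, \textit{Compact tori associated to hyperk\"ahler
manifolds of Kummer type}, Int. Math. Res. Not. (2021); arXiv:1805.12075.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, \textit{$k$-symplectic
structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds},
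J. Geom. Phys. 92 (2015); arXiv:1409.1100.

\bibitem[V1]{V1} M. Verbitsky, \textit{Tri-analytic subvarieties of
hyperkaehler manifolds}, Geom. Funct. Anal. 5 (1995), 92--104;
arXiv:alg-geom/9403006.

\bibitem[V2]{V2} M. Verbitsky, \textit{Trianalytic subvarieties of the Hilbert
scheme of points on a $K3$ surface}, Geom. Funct. Anal. 8 (1998), 732--782.

\bibitem[V3]{V3} M. Verbitsky, \textit{Hypercomplex varieties}, Comm. Anal.
Geom. 7 (1999), 355--396; arXiv:alg-geom/9703016.

\bibitem[Y]{Y} S.-T. Yau, \textit{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math.
31 (1978), 339--411.

\end{thebibliography}
}

\end{document}
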